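# A short proof of the heavy range exponents for randomly biased walks on trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Andreoletti and Diel determined, for recurrent randomly biased walks on Galton–Watson trees, the growth exponent of the number of edges crossed at least $n^\theta$ times during $n$ excursions. We give a short, self-contained proof of their theorem in all regimes, under weaker moment conditions. It works directly with the branching process of edge local times and rests on one supermartingale inequality, applied to three explicit test functions. The exponents at deterministic times follow without any further input.

## 1. Introduction

This paper concerns the edges that a recurrent random walk in random environment on a tree crosses many times. Their number, the *heavy range*, was introduced by Andreoletti and Diel [AD], who computed its growth exponent. Our purpose is to reach their result by an elementary route.

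We use the notation of [AD]. Let $\mathbb T$ be a Galton–Watson tree with root $e$ and offspring variable $\nu$. A vertex $x$ has generation $|x|$ and parent $x^*$, and an extra vertex $e^*$ serves as the parent of $e$. The environment $\mathcal E$ consists of $\mathbb T$ and a real branching random walk $(V(x))_{x\in\mathbb T}$ with $V(e)=0$. The displacements of siblings may be dependent.

Give the edge $(x^*,x)$ the conductance $e^{-V(x)}$. The walk $(X_k)$ starts at $e$ and chooses each step with probability proportional to the conductances. We write $\mathbb P^{\mathcal E}$ for its quenched law, $\mathbb P$ for the annealed law, and $\mathbb P^*$ for $\mathbb P$ conditioned on the survival of $\mathbb T$. Set
$$
\psi(s):=\log\mathbb E\Big[\sum_{|y|=1}e^{-sV(y)}\Big]\in(-\infty,\infty]\quad(s\ge0),\qquad W:=\sum_{|y|=1}e^{-V(y)}.
$$

**Assumption 1.**

- $1<\mathbb E[\nu]<\infty$.
- $\psi(s)\le0$ for some $s\in(0,1]$. We put $t_0:=\inf\{s:\psi(s)\le0\}$ and $\kappa:=\sup\{s:\psi(s)\le0\}\in[t_0,\infty]$.
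- If $t_0=1<\kappa$, then $\mathbb E[W^2]<\infty$.

These conditions are implied by Assumption 1 of [AD]. The function $\psi$ is convex, and it is analytic on $(0,\kappa)$. Hence $\psi(t_0)=0$, $\psi<0$ on $(t_0,\kappa)$, and $\psi>0$ (possibly $+\infty$) outside $[t_0,\kappa]$.

There are three cases. The last column describes them as in [AD], where $\psi$ is finite near $1$.

| Case | Definition | Description in [AD] |
|---|---|---|
| (A), very slow | $t_0<\min(1,\kappa)$ | $\inf_{[0,1]}\psi<0$ |
| (B), slow | $t_0=\kappa$ | $\inf_{[0,1]}\psi=0$ and $\psi'(1)\ge0$ |
| (C), sub-diffusive or diffusive | $t_0=1<\kappa$ | $\inf_{[0,1]}\psi=0$ and $\psi'(1)<0$ |

The walk is recurrent in all three cases. Indeed, the total conductance of generation $k$ is at most $(\sum_{|x|=k}e^{-t_0V(x)})^{1/t_0}$. This is a power of a nonnegative martingale, so it is a.s. bounded in $k$. By the Nash-Williams criterion [LP, Section 2.5], a network with infinitely many disjoint cutsets of bounded total conductance is recurrent.

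Let $T^n$ be the time of the $n$-th visit to $e^*$, with $T^0=0$. The edge local times and the heavy range of level $\alpha$ are
$$
N^n_x:=\sum_{k=1}^n\mathbf 1_{\{X_{k-1}=x^*,\,X_k=x\}},\qquad R^n_\alpha:=\#\{x\in\mathbb T:N_x^n\ge\alpha\}.
$$
The following is Theorem 1.1 of [AD]. We write $\log^+r=\log\max(1,r)$ and use the convention $\infty\cdot0=0$.

**Theorem 1.1.** *Under Assumption 1, for every $\theta\ge0$,*
$$
\frac{\log^+R^{T^n}_{n^\theta}}{\log n}\longrightarrow\xi_\theta\quad\text{in }\mathbb P^*\text{-probability}.
$$
*Here $\xi_\theta=0$ for $\theta\ge1$, and for $\theta<1$,*
$$
\xi_\theta=\begin{cases}t_0(1-\theta)&\text{in cases (A) and (B)},\\ \kappa(1-\theta)&\text{in case (C) with }\kappa\le2,\\ \max(2-\kappa\theta,\,1-\theta)&\text{in case (C) with }2<\kappa\le\infty.\end{cases}
$$

**Remark 1.2.** In case (C), [AD] define $\kappa$ as the first zero of $\psi$ after $1$. This agrees with our definition when such a zero exists, and also when $\psi<0$ on all of $(1,\infty)$. These are the two situations drawn in their Figure 2. It can also happen that $\psi$ jumps from a negative value to $+\infty$. Their definition then literally gives $\kappa=\infty$, and Theorem 1.1 shows that it must be replaced by the finite value defined above.

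We also recover Theorem 1.3 of [AD], on deterministic times. There it is deduced with the help of limit theorems for $T^n$ from [HS, Hu]. Here the exponent of $T^n$ is a consequence of Theorem 1.1.

**Theorem 1.3.** *Suppose Assumption 1 holds. Let $d=1$ in cases (A) and (B), and $d=\kappa\wedge2$ in case (C). For every $\theta\ge0$, in $\mathbb P^*$-probability,*
$$
\frac{\log T^n}{\log n}\longrightarrow d\qquad\text{and}\qquad\frac{\log^+R^n_{n^\theta}}{\log n}\longrightarrow\frac{\xi_{d\theta}}{d}.
$$

Sharper results are known in particular regimes, under stronger hypotheses. The ordinary range is treated in [AC, AdR, dR]. Chen [Ch] found the exact normalization of the heavy range when $\psi(1)=\psi'(1)=0$. Chen and de Raphélis [CdR] studied the largest edge local time in case (C). None of these results is used below. We do not revisit the statistical application in [AD].

### 1.1 Overview of the proofs

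The proof in [AD] identifies the environments that produce heavily visited edges and counts them by first and second moments. It relies on the Kesten–Grincevičius tail estimate, an invariance principle for conditioned walks, lower deviations for Galton–Watson processes, and earlier bounds on the depth reached by the walk.

We average over the environment from the start. The edge local times then form a multi-type Galton–Watson tree. A vertex with large local time $i$ has children with local times close to $i$ times the ratios of conductances. So the sum of the $s$-th powers of the local times is multiplied on average by about $e^{\psi(s)}$ at each generation.

When $\psi(s)<0$, this gives upper bounds by a first moment. All the remaining estimates come from one comparison principle, Lemma 2.3, applied to the positive part of a difference of two powers. Writing $R_\alpha$ for the heavy range after $n$ excursions, the three applications are as follows.

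| Test function, up to scaling and cut-off | Conclusion |
|---|---|
| $(j^s-Aj^{t_0})_+$ with $s>\kappa$ | $R_\beta\lesssim(\alpha/\beta)^s(R_\alpha+\log n)$ for $\beta\le\alpha$ |
| $(j^s-Aj^{t_0})_+$ with $s<t_0$ | $R_\alpha\gtrsim(n/\alpha)^s$ |
| $(j-Aj^p)_+$ with $1<p<\kappa\wedge2$, in case (C) | $R_1\gtrsim n^p$ |

The first inequality is used in both directions. For $\alpha$ slightly larger than $n$ we have $R_\alpha=0$, and it gives the upper bound in the slow and sub-diffusive cases. For $\beta=1$ it turns a lower bound on the ordinary range into a lower bound on the heavy range. This replaces the most technical step of [AD].

Several ingredients are borrowed.

- The branching structure of the local times goes back to Kesten, Kozlov and Spitzer [KKS]. On trees it is Lemma 3.1 of [AdR], and it is central to [dR, CdR].
- Superharmonic functions of polynomial growth are used for general multi-type trees in [BCR].
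- Lemma 2.3 is a supermartingale version of the multiplicative martingales of [Ne]. Positive parts of differences of two exponentials are classical subsolutions for KPP-type equations; see for instance [Di].
- As in [AD], the diffusive upper bound combines a first moment with a depth bound, and the lower bounds are amplified using independent subtrees.

Section 2 contains the tools and Section 3 proves the two theorems. Assumption 1 is in force throughout. The constants $c,C>0$ may change from line to line. They depend on the law of the environment and on the chosen exponents, but never on $n$, $i$, $\alpha$ or $\beta$.

## 2. Preliminaries on the local times

For $n\ge0$, put $N_x(n):=N_x^{T^n}$ if $x\ne e$, and $N_e(n):=n$. Under the symbols $\mathbb P_n$, $\mathbb P_n^*$ and $\mathbb E_n$, we abbreviate $N_x(n)$ to $N_x$. Set
$$
R_\alpha:=\#\{x\in\mathbb T:N_x\ge\alpha\},\qquad Z_k:=\sum_{|x|=k}N_x.
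$$
The variable $R_\alpha$ differs from $R_\alpha^{T^n}$ by at most $1$, because of the root, so it suffices to study $R_\alpha$. It is nondecreasing in $n$ and nonincreasing in $\alpha$. By recurrence, only finitely many $N_x$ are nonzero.

Given $\mathcal E$, we may run the walk using an independent stack of i.i.d. instructions at each vertex. By time $T^n$ the walk has jumped from $x$ to $x^*$ exactly $N_x$ times, and its last exit from $x$, if any, was such a jump. So, for a child $y$ of $x$, $N_y$ counts the instructions "go to $y$" that precede the $N_x$-th instruction "go to $x^*$" in the stack of $x$. Under $\mathbb P$, the data attached to the vertices (children, displacements and stack) are i.i.d. This yields three facts.

**(F1)** Let $\mathcal F_k$ be generated by the first $k$ generations of $\mathbb T$ and their marks $N_x$. Given $\mathcal F_k$, the marked subtrees rooted in generation $k$ are independent, and the one rooted at $x$ has the law of the whole marked tree under $\mathbb P_{N_x}$.

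**(F2)** Given $\mathcal E$, for $|y|=1$, the variable $N_y(i)$ is a sum of $i$ independent geometric variables on $\{0,1,\dots\}$ with mean $e^{-V(y)}$. The same holds for $\sum_{|y|=1}N_y(i)$, with mean $W$.

**(F3)** For every $x\in\mathbb T$, $N_x(n)/n\to e^{-V(x)}$ a.s.

For (F3), the stack description gives $\mathbb E^{\mathcal E}[N_x(1)]=e^{-V(x)}$ by induction on $|x|$. We then apply the law of large numbers to the excursions, which are i.i.d. given $\mathcal E$.

In case (C) we have $\mathbb E[W]=1$, so (F1) and (F2) give $\mathbb E_n[Z_k]=n$ for all $k$.

### 2.1 Elementary estimates

Write $m_s(i):=\mathbb E_i\big[\sum_{|y|=1}N_y^s\big]$.

**Lemma 2.1.**

1. *If $0<s\le1$, then $m_s(i)\le e^{\psi(s)}i^s$ for all $i\geq 1$.*
2. *In case (C), let $1<p<\kappa$. There are $\rho<1$ and $i_0$ such that $m_p(i)\le\rho i^p$ for $i\ge i_0$, and $m_p(i)\le C$ for $i<i_0$.*
3. *In case (C), $\mathbb E_i[Z_1^2]\le Ci^2$.*

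*Proof.* The first point is Jensen's inequality applied to (F2).

A geometric variable with mean $a$ is nonzero with probability $a/(1+a)$. Conditionally on this, its $p$-th moment is at most $C(1+a)^p$. By convexity, for $|y|=1$,
$$
\mathbb E^{\mathcal E}\big[(N_y(i)/i)^p\big]\le\mathbb E^{\mathcal E}\big[N_y(1)^p\big]\le C\big(e^{-V(y)}+e^{-pV(y)}\big).
$$
The left side tends to $e^{-pV(y)}$ by the law of large numbers in $L^p$. The sum over $y$ of the right side is integrable. Hence $m_p(i)$ is finite and $m_p(i)/i^p\to e^{\psi(p)}<1$, which proves the second point.

Finally, convexity and (F2) give $\mathbb E_i[Z_1^2]\le i^2\,\mathbb E[W+2W^2]$. ∎

**Lemma 2.2.**

1. *For every $\alpha\geq 1$, $\mathbb P_n(R_\alpha>0)\le(n/\alpha)^{t_0}$.*
2. *In case (C), $\mathbb P_n(Z_L>0)\le n/(L+1)$ for every integer $L\ge1$.*

*Proof.* By Lemma 2.1(1), $\sum_{|x|=k}N_x^{t_0}$ is a nonnegative supermartingale started from $n^{t_0}$. The first point is its maximal inequality.

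In case (C), (F2) and Jensen's inequality give, for $u\in[0,1]$,
$$
\mathbb E_i[u^{Z_1}]=\mathbb E\big[(1+(1-u)W)^{-i}\big]\ge(2-u)^{-i}.
$$
The numbers $u_k=k/(k+1)$ satisfy $u_{k+1}=(2-u_k)^{-1}$. Applying (F1) $L$ times, we get
$$
\mathbb P_n(Z_L=0)=\mathbb E_n\big[u_0^{Z_L}\big]\ge u_L^{\,n}\ge1-\frac n{L+1}.\qquad∎
$$

### 2.2 A comparison principle

A *test function* is a map $g:\{0,1,\dots\}\to[0,\infty)$ with $g(0)=0$. For such a function, set
$$
Y_g:=\sum_{|y|=1}g(N_y),\qquad \Phi g(i):=\mathbb E_i\big[1-e^{-Y_g}\big]\ge0.
$$

**Lemma 2.3.** *Let $g$ be a test function, and let $h:\{0,1,\dots\}\to\mathbb R$ satisfy $h(0)=0$. Suppose that*
$$
\Phi g(i)\ge g(i)-h(i)\quad\text{for all }i\ge1.\tag{2.1}
$$
*Then $\mathbb E_n\big[\exp\big(-\sum_{x\in\mathbb T}h(N_x)\big)\big]\le e^{-g(n)}$ for every $n$.*

Note that (2.1) is automatic at any $i$ with $g(i)\le h(i)$.

*Proof.* We have $\mathbb E_i[e^{-Y_g}]=1-\Phi g(i)\le e^{h(i)-g(i)}$. By (F1),
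$$
M_k:=\exp\Big(-\sum_{|x|=k}g(N_x)-\sum_{|x|<k}h(N_x)\Big)
$$
is therefore a nonnegative supermartingale with $M_0=e^{-g(n)}$. Only finitely many $N_x$ are nonzero, so $M_k=\exp(-\sum_xh(N_x))$ for all large $k$. Fatou's lemma concludes the proof. ∎

The next lemma checks (2.1) for differences of powers. It needs no integrability, and $\psi(s)=+\infty$ is allowed.

**Lemma 2.4.** *Let $s>0$ satisfy $\psi(s)>0$. There are $b>0$ and an integer $K\ge2$ with the following property. Let $\lambda,\mu>0$, and let $i\ge K$ satisfy $\lambda i^s\le1/K$. If a test function $g$ satisfies $g(j)\ge\lambda j^s-\mu j^{t_0}$ for all $j\in[i/K,Ki]$, then*
$$
\Phi g(i)\ge(1+b)\lambda i^s-\mu i^{t_0}.
$$

*Proof.* Fix $b>0$ with $1+b<e^{\psi(s)}$, and put
$$
U_{i,K}:=\sum_{|y|=1}\Big(\frac{N_y(i)}i\Big)^s\mathbf 1_{\{i/K\le N_y(i)\le Ki\}}.
$$
We claim that, for some $K\geq 2$,
$$
\mathbb E\big[1-e^{-uU_{i,K}}\big]\ge(1+b)u\qquad\text{for all }i\ge K\text{ and }0<u\le1/K.\tag{2.2}
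$$
Otherwise, for every $K$ the inequality fails at some $i_K\ge K$ and $u_K\le1/K$. The root has finitely many children, so (F3) gives, as $K\to\infty$,
$$
\frac{1-e^{-u_KU_{i_K,K}}}{u_K}\longrightarrow\sum_{|y|=1}e^{-sV(y)}\quad\text{a.s.}
$$
Fatou's lemma yields $e^{\psi(s)}\le1+b$, a contradiction.

Now take $u=\lambda i^s$. Under $\mathbb P_i$, the hypothesis on $g$ gives $uU_{i,K}\le Y_g+\mu\sum_{|y|=1}N_y^{t_0}$. The function $t\mapsto1-e^{-t}$ is increasing and $1$-Lipschitz on $[0,\infty)$. So (2.2) and Lemma 2.1(1) give
$$
(1+b)\lambda i^s\le\Phi g(i)+\mu\, m_{t_0}(i)\le\Phi g(i)+\mu i^{t_0}.\qquad∎
$$

## 3. Upper and lower bounds on the heavy range

We begin with the comparison between two levels, which serves for both bounds.

**Proposition 3.1.** *Suppose that $\kappa<\infty$, and let $s>\kappa$. There is $C$ such that, for all $n\ge2$, $\alpha\ge2$ and $1\le\beta\le\alpha$,*
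$$
\mathbb P_n\Big(R_\beta\le C(\alpha/\beta)^s\,(R_\alpha+\log n)\Big)\ge1-\frac1n.
$$

*Proof.* We have $\psi(s)>0$ and $s>t_0$. Take $b$ and $K$ from Lemma 2.4, and set
$$
\lambda=K^{-1}(K\alpha)^{-s},\qquad\mu=\lambda K^{s-t_0},\qquad g(j)=(\lambda j^s-\mu j^{t_0})_+\mathbf 1_{\{j\le K\alpha\}}.
$$
Then $g\le1$, and $g(j)=0$ for $j\le K$. We claim that
$$
\Phi g(i)\ge g(i)+c\,(i/\alpha)^s\qquad\text{for }1\le i<\alpha.\tag{3.1}
$$

If $K\le i<\alpha$, Lemma 2.4 applies and gives $\Phi g(i)\ge g(i)+b\lambda i^s$.

If $1\le i<K$, then $g(i)=0$. By (F2), some child of the root has mark $2K$ with positive $\mathbb P_i$-probability. Since $\alpha\ge2$, we have $g(2K)=K^{-1}(2^s-2^{t_0})\alpha^{-s}$. Thus $\Phi g(i)\ge c\,\alpha^{-s}$ for these finitely many values of $i$, and (3.1) follows.

Condition (2.1) therefore holds with $h(j)=\mathbf 1_{\{j\ge\alpha\}}-c(j/\alpha)^s\mathbf 1_{\{j<\alpha\}}$. Lemma 2.3 gives
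$$
\mathbb E_n\Big[\exp\Big(c\sum_{x:\,N_x<\alpha}(N_x/\alpha)^s-R_\alpha\Big)\Big]\le1.
$$
By Markov's inequality, the exponent is at most $\log n$ with probability at least $1-1/n$. The sum inside it is at least $(\beta/\alpha)^s(R_\beta-R_\alpha)$, which proves the proposition. ∎

### 3.1 Upper bounds

**Proposition 3.2.** *For $\theta\in[0,1)$ and $\delta>0$, we have $\mathbb P_n(R_{n^\theta}>n^{\xi_\theta+\delta})\to0$.*

*Proof.* **Case (A).** Take $s\in(t_0,\min(1,\kappa))$, so that $\psi(s)<0$. By (F1) and Lemma 2.1(1),
$$
\mathbb E_n[R_{n^\theta}]\le n^{-s\theta}\,\mathbb E_n\Big[\sum_xN_x^s\Big]\le n^{s(1-\theta)}\sum_{k\ge0}e^{k\psi(s)}\le Cn^{s(1-\theta)}.
$$
Choose $s$ close to $t_0$ and apply Markov's inequality.

**Case (B), and case (C) with $\kappa\le2$.** In both cases $\xi_\theta=\kappa(1-\theta)$. Let $\alpha=n\log n$. By Lemma 2.2(1), $R_\alpha=0$ with probability tending to $1$. Proposition 3.1 with $\beta=n^\theta$ then gives
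$$
R_{n^\theta}\le Cn^{s(1-\theta)}(\log n)^{s+1}
$$
with probability tending to $1$. Choose $s>\kappa$ close to $\kappa$.

**Case (C) with $\kappa>2$.** Take $1<q<p<\kappa$ and $\alpha=n^\theta$, and put
$$
f(j):=\min\big((j/\alpha)^q,(j/\alpha)^p\big)\ge\mathbf 1_{\{j\ge\alpha\}}.
$$
Lemma 2.1(2), applied to both exponents, provides $\rho<1$ such that
$$
\mathbb E_i\Big[\sum_{|y|=1}f(N_y)\Big]\le\min\big(\alpha^{-q}m_q(i),\,\alpha^{-p}m_p(i)\big)\le\rho f(i)+C\alpha^{-p}i\qquad(i\ge0).
$$
The first term on the right covers large $i$, and the second covers the finitely many remaining values.

Let $F_k:=\mathbb E_n[\sum_{|x|=k}f(N_x)]$. Then $F_0\le(n/\alpha)^q$. Since $\mathbb E_n[Z_k]=n$, we also have $F_{k+1}\le\rho F_k+Cn\alpha^{-p}$. With $L=\lceil n\log n\rceil$, it follows that
$$
\mathbb E_n\big[R_\alpha\mathbf 1_{\{Z_L=0\}}\big]\le\sum_{k<L}F_k\le C\big(n^{q(1-\theta)}+n^{2-p\theta}\log n\big).
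$$
Lemma 2.2(2) gives $\mathbb P_n(Z_L>0)\to0$. Choose $q$ close to $1$ and $p$ close to $\kappa$ (large if $\kappa=\infty$), and apply Markov's inequality. ∎

### 3.2 Lower bounds

The next two estimates give lower bounds that hold with probability bounded away from zero. Lemma 3.4 then raises that probability to $1-o(1)$ on survival.

**Proposition 3.3.**

1. *Let $0<s<t_0$. There is $c>0$ such that $\mathbb E_n\big[\exp(-(\alpha/n)^sR_\alpha)\big]\le e^{-c}$ whenever $1\le\alpha\le n$.*
2. *In case (C), let $1<p<\kappa\wedge2$. There is $c>0$ such that $\mathbb E_n\big[\exp(-n^{-p}R_1)\big]\le e^{-c}$ for all $n\ge1$.*

*Proof.* (1) Since $\psi(s)>0$, we may take $K$ from Lemma 2.4. Set
$$
g(j)=\frac1K\Big(\Big(\frac j{2n}\Big)^s-\Big(\frac j{2n}\Big)^{t_0}\Big)_+\mathbf 1_{\{j\ge\alpha\}},\qquad h(j)=\Big(\frac\alpha n\Big)^s\mathbf 1_{\{j\ge\alpha\}}.
$$
If $i\ge2n$, then $g(i)=0$. If $i<K\alpha$, then $g(i)\le h(i)$, because $s<1$. If $K\alpha\le i<2n$, Lemma 2.4 applies with $\lambda=K^{-1}(2n)^{-s}$ and $\mu=K^{-1}(2n)^{-t_0}$, and gives $\Phi g(i)\ge g(i)$.

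So (2.1) holds. Lemma 2.3 gives the claim with $c=g(n)=(2^{-s}-2^{-t_0})/K>0$.

(2) For a constant $\eta>0$ to be chosen, set
$$
g(j)=\eta\Big(\frac j{2n}-\Big(\frac j{2n}\Big)^p\Big)_+,\qquad h(j)=n^{-p}\mathbf 1_{\{j\ge1\}}.
$$
We only need to check (2.1) for $1\le i<2n$. Write $u=i/(2n)<1$. By $\mathbb E_i[Z_1]=i$ and Lemma 2.1(2) and (3),
$$
\mathbb E_i[Y_g]\ge\eta\big(u-\rho u^p-Cn^{-p}\big),\qquad\mathbb E_i[Y_g^2]\le C\eta^2u^2\le C\eta^2u^p,
$$
where $\rho<1$ and $C$ do not depend on $\eta$. Since $1-e^{-t}\ge t-t^2$ for $t\ge0$,
$$
\Phi g(i)\ge\eta u-\eta(\rho+C\eta)u^p-C\eta\,n^{-p}.
$$
Choose $\eta$ with $C\eta\le1-\rho$. The right side is then at least $g(i)-h(i)$. Lemma 2.3 gives the claim with $c=g(n)=\eta(2^{-1}-2^{-p})>0$. ∎

**Lemma 3.4.** *Let $\ell_n=\lceil n/\log n\rceil$, $\alpha_n\ge1$ and $r_n>0$. Suppose that, for some $c>0$ and all large $n$,*
$$
\mathbb E_{\ell_n}\big[\exp(-R_{\alpha_n}/r_n)\big]\le e^{-c}.
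$$
*Then $\mathbb P_n^*(R_{\alpha_n}\le r_n)\to0$.*

*Proof.* Fix $k$. Let $D_k$ be the size of generation $k$ of $\mathbb T$, and let $D_{k,n}:=\#\{x:|x|=k,\ N_x(n)\ge\ell_n\}$. By (F3), $D_{k,n}\to D_k$ a.s.

Count only the vertices in the subtrees rooted at these $D_{k,n}$ vertices. By (F1) and the monotonicity of the heavy range in the number of excursions, for large $n$,
$$
\mathbb P_n(R_{\alpha_n}\le r_n\mid\mathcal F_k)\le\mathbb E_n\big[e^{1-R_{\alpha_n}/r_n}\,\big|\,\mathcal F_k\big]\le e^{1-cD_{k,n}}.
$$
Survival implies $D_k>0$, which is an $\mathcal F_k$-measurable event. Hence
$$
\limsup_{n\to\infty}\mathbb P_n(R_{\alpha_n}\le r_n,\ \mathbb T\text{ survives})\le\mathbb E\big[e^{1-cD_k}\mathbf 1_{\{D_k>0\}}\big].
$$
A supercritical Galton–Watson process a.s. either dies out or tends to infinity. So the right side tends to $0$ as $k\to\infty$. ∎

**Proof of Theorem 1.1.** Let $\theta\in[0,1)$. Survival has positive probability, so Propositions 3.1 and 3.2 also give statements that hold with $\mathbb P^*$-probability tending to $1$. In particular the upper bound is proved. In the lower bounds below, $\delta>0$ is arbitrary and every inequality holds with $\mathbb P_n^*$-probability tending to $1$.

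Combine Proposition 3.3(1) with Lemma 3.4, taking $\alpha_n=n^\theta$, $r_n=(\ell_n/n^\theta)^s$ and $s$ close to $t_0$. In all cases this gives
$$
R_{n^\theta}\ge n^{t_0(1-\theta)-\delta}.\tag{3.2}
$$
This settles cases (A) and (B).

In case (C) we have $t_0=1$ and $\xi_\theta=\max\big((\kappa\wedge2)-\kappa\theta,\ 1-\theta\big)$. Combine Proposition 3.3(2) with Lemma 3.4, taking $\alpha_n=1$, $r_n=\ell_n^p$ and $p$ close to $\kappa\wedge2$. This gives
$$
R_1\ge n^{(\kappa\wedge2)-\delta},\tag{3.3}
$$
which settles $\theta=0$.

Let $\theta>0$. If $(\kappa\wedge2)-\kappa\theta\le1-\theta$, then (3.2) suffices. Otherwise $\kappa<\infty$ and $\xi_\theta=(\kappa\wedge2)-\kappa\theta>0$. For any $s>\kappa$, Proposition 3.1 with $\beta=1$ and $\alpha=n^\theta$, together with (3.3), gives
$$
R_{n^\theta}\ge C^{-1}n^{-s\theta}R_1-\log n\ge C^{-1}n^{(\kappa\wedge2)-s\theta-\delta}-\log n.
$$
Taking $s$ close to $\kappa$ and $\delta$ small proves the lower bound.

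Finally, let $\theta\ge1$. Then $R_{n^\theta}\le R_{n^{\theta'}}$ for every $\theta'<1$, and $\xi_{\theta'}\to0$ as $\theta'\uparrow1$. So the limit is $0$. ∎

### 3.3 Proof of Theorem 1.3

Counting upward and downward steps gives $T^n=2\sum_xN_x-1\ge\max(n,R_1)$. With (3.3), this shows that $T^n\ge n^{d-\delta}$ with $\mathbb P^*$-probability tending to $1$, for every $\delta>0$.

For the upper bound, fix an integer $J\ge1$. By Lemma 2.2(1), with probability tending to $1$ all the $N_x$ are smaller than $n^{1+1/J}$. On that event,
$$
\sum_xN_x\le\sum_{l=0}^Jn^{(l+1)/J}R_{n^{l/J}}.
$$
The formula for $\xi$ shows that $\theta+\xi_\theta\le d$ on $[0,1]$. By Theorem 1.1, the right side is at most $n^{d+2/J}$ with $\mathbb P^*$-probability tending to $1$. Hence $\log T^n/\log n\to d$.

Now fix $\varepsilon\in(0,1)$ and put $n_\pm=\lfloor n^{(1\pm\varepsilon)/d}\rfloor$. With $\mathbb P^*$-probability tending to $1$ we have $T^{n_-}\le n\le T^{n_+}$, and then
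$$
R^{T^{n_-}}_{n^\theta}\le R^n_{n^\theta}\le R^{T^{n_+}}_{n^\theta}.
$$
Theorem 1.1 gives, in $\mathbb P^*$-probability,
$$
\frac{\log^+R^{T^{n_\pm}}_{n^\theta}}{\log n}\longrightarrow\frac{1\pm\varepsilon}d\;\xi_{d\theta/(1\pm\varepsilon)}.
$$
For $\theta=0$ this is immediate. For $\theta>0$ it uses monotonicity in the level and the continuity of $\xi$ on $(0,\infty)$. Letting $\varepsilon\downarrow0$ completes the proof. ∎
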